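\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{conc}{Conclusion}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{claim}[prop]{Claim}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}
\DeclareMathOperator{\cl}{cl}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\subs}{\subseteq}
\newcommand{\sups}{\supseteq}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\numberwithin{equation}{section}

\begin{document}
\title{One gentle forcing against locally compact S--spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eisworth, Nyikos and Shelah that
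$2^{\aleph_0}<2^{\aleph_1}$ is consistent with every locally compact first
countable space of countable spread being hereditarily Lindel\"of. One totally
proper forcing does the work of their two, and no reflection argument is
needed. The proof also removes the hypothesis of first countability, so the
model contains no locally compact S--spaces at all.
\end{abstract}
\maketitle

\section{Introduction and Notation}

Nyikos asked whether ZFC yields a separable, hereditarily normal, locally
compact space of size $\aleph_1$. Eisworth, Nyikos and Shelah \cite{ENS} showed
that it does not. They built a model of $2^{\aleph_0}<2^{\aleph_1}$ in which
every locally compact first countable space of countable spread is hereditarily
Lindel\"of. Here \emph{countable spread} means that there is no uncountable
discrete subspace, and locally compact spaces are understood to be Hausdorff.
In particular their model has no locally compact first countable
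\emph{S--space}, that is, no such space which is hereditarily separable without
being hereditarily Lindel\"of.

We give a simpler proof of their theorem, and obtain it in a stronger form:
$2^{\aleph_0}<2^{\aleph_1}$ is consistent with \emph{every} locally compact
space of countable spread being hereditarily Lindel\"of (Theorem~\ref{main}).
Szentmikl\'ossy \cite{Sz} drew this conclusion from $\mathrm{MA}_{\aleph_1}$,
which implies $2^{\aleph_0}=2^{\aleph_1}$. The conclusion fails under CH
\cite{JKR}, and even under $\mathfrak b=\aleph_1$ \cite[Chapter 2]{To}.

The proof in \cite{ENS} uses one forcing for P--ideals and another for countably
compact spaces. The second is proved proper only for ``safe'' families of
spaces, and a separate argument treats the spaces omitted from a maximal safe
family. Finally, a space of size up to $\aleph_2$ is reflected to an
intermediate model, together with a separation property. We make two changes.
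\begin{itemize}
\item We fix a maximal filter on the \emph{product} of all the spaces to be
handled, and take promises to be open covers of members of this filter. The
resulting forcing is always proper, so safe families disappear.
\item We replace the given space by a first countable, sequentially compact,
non-Hausdorff space of ``funnels'', defined directly in an intermediate model.
This disposes of the P--ideal forcing and of the reflection argument.
\end{itemize}

Much of the framework is inherited. The plan of the iteration is that of
\cite{ENS}. So are the use of promises that constrain finitely many spaces at a
time, and the construction of a generic sequence in two isomorphic models at
once. Forcing with promises goes back to Shelah \cite[Chapter V]{Sh}; the
closest precedents for our poset are in \cite{AT,ER,Ei,EN}. The thinning and
shrinking in Claim~\ref{seqcpt} is the device used to add limit points in
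\cite[Proposition 4.1]{BNZ}. No result of these papers is assumed, except for
the general iteration theory of \cite{Sh} stated in Section~3.

Throughout, $\lambda$ is a sufficiently large regular cardinal, and a
\emph{model for} a forcing $P$ is a countable $N\prec H(\lambda)$ with $P\in N$.
Stronger conditions are smaller. ``Almost all'' means all but finitely many.

\begin{defn}
Let $N$ be a model for $P$. A sequence $p_0\geq p_1\geq\cdots$ in $P\cap N$ is
\emph{$(N,P)$--generic} if it meets each dense open set belonging to $N$. We call
$P$ \emph{totally proper} if, for every such $N$, each $p\in P\cap N$ begins an
$(N,P)$--generic sequence that is bounded below in $P$.
\end{defn}

We need one standard property of these forcings.

\begin{claim}\label{closedG}
If $P$ is totally proper and $G$ is generic, then each countable subset of $G$
in $V[G]$ is bounded below in $G$.
\end{claim}
\begin{proof}
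Let $p$ force $\dot f:\omega\to\dot G$. For each $k$, densely many conditions
below $p$ decide $\dot f(k)$ and extend its value. Take a model $N$ containing
$p$ and $\dot f$. A lower bound of an $(N,P)$--generic sequence beginning with
$p$ does this for all $k$ at once. Such lower bounds are dense below $p$.
\end{proof}

\begin{defn}[{\cite[VIII.2]{Sh}}]
The forcing $P$ has the \emph{$\aleph_2$--p.i.c.}\ if the following holds.
Suppose that $N,N'$ are models for $P$ and that $h:N\to N'$ is an isomorphism
fixing $N\cap N'$ pointwise. Suppose also that there are $i<j<\omega_2$ with
$i\in N$, $h(i)=j$, $N\cap\omega_2\subs j$ and $N\cap i=N'\cap j$. Then for each
$p\in P\cap N$ there is an $(N,P)$--generic condition which forces $p\in\dot G$,
and forces $r\in\dot G\Leftrightarrow h(r)\in\dot G$ for all $r\in P\cap N$.
\end{defn}

The ordinals $i,j$ will play no part in our argument. Note that isomorphic
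models $N,N'$ satisfy $N\cap\omega_1=N'\cap\omega_1$.

\section{Handling Relevant Pairs}

\begin{defn}
A pair $(Z,\U)$ is \emph{relevant} if $Z$ is a first countable, sequentially
compact space of size at most $\aleph_1$, and $\U$ is a maximal filter of closed
subsets of $Z$. No separation axiom is assumed. A subset of $Z$ is \emph{heavy}
if it cannot be covered by countably many closed sets that are not in $\U$.
\end{defn}

The forcing of this section adds, for every relevant pair, a set that meets all
heavy sets of the ground model but whose countable subsets are small.

Let $\langle(Z_i,\U_i):i<\kappa\rangle$ list the relevant pairs whose underlying
sets are subsets of $\omega_1$. Form the product and the topological sum
\[
\Pi=\prod_{i<\kappa}Z_i,\qquad S=\bigcup_{i<\kappa}\{i\}\times Z_i .
\]
A point of $\Pi$ is a function, and we regard it as a subset of $S$.

An open (closed) \emph{cylinder} is the preimage of an open (closed) set under
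the projection of $\Pi$ onto a finite subproduct. The sets
$\{z\in\Pi:z(i)\in F\}$, for $i<\kappa$ and $F\in\U_i$, have the finite
intersection property. Extend them to a maximal filter $\F$ in the lattice of
closed cylinders. Call an open cylinder \emph{large} if it includes a member of
$\F$. By maximality, the complement of any other open cylinder belongs to $\F$.

\begin{defn}
For finite $v\subs\kappa$, a \emph{$v$--box} is an open subset of $S$ that
includes $\{i\}\times Z_i$ for every $i\notin v$. Given a family $\HH$ of
$v$--boxes and a set $b\subs S$, put
\[
O(\HH)=\{z\in\Pi:(\exists H\in\HH)\ z\subs H\},\qquad
\HH/b=\{H\in\HH:b\subs H\}.
\]
A \emph{promise} is a family $\HH$ of $v$--boxes, for some finite $v$, such that
the open cylinder $O(\HH)$ is large.
\end{defn}

Promises are nonempty, and $(\HH/b)/c=\HH/(b\cup c)$. If $\HH$ and $\HH/c$ are
promises and $b\subs c$, then $\HH/b$ is a promise. By first countability, each
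$z\in\Pi$ has a \emph{$v$--base}: a decreasing sequence of $v$--boxes including
$z$, such that every $v$--box including $z$ includes one of them.

\begin{defn}
A condition in $P$ is a pair $p=(a_p,\Phi_p)$, where $a_p$ is a countable subset
of $S$ and $\Phi_p$ is a countable set of promises. We put $q\leq p$ if
$a_q\sups a_p$ and
\[
\HH/(a_q\setminus a_p)\in\Phi_q\quad\text{for every }\HH\in\Phi_p .
\]
\end{defn}

Three observations are immediate.
\begin{enumerate}
\item[(P1)] Adding a promise to $\Phi_p$ gives an extension of $p$.
\item[(P2)] If $q\leq p$ and $\HH\in\Phi_p$, then some member of $\HH$ includes
$a_q\setminus a_p$.
\item[(P3)] Let $R\subs P$ and $a\subs S$ be countable, with $a_r\subs a$ for all
$r\in R$. Suppose that $\HH/(a\setminus a_r)$ is a promise whenever $r\in R$ and
$\HH\in\Phi_r$. Then $a$, together with these promises, is a lower bound for $R$.
\end{enumerate}
The boxes and promises can be read off from $P$, and hence so can $\Pi$ and
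$\F$. Thus $\Pi$ and $\F$ belong to every model for $P$.

\begin{defn}
A \emph{guide} for a model $N$ is a sequence $\langle z_n:n<\omega\rangle$ in
$\Pi\cap N$, together with a \emph{limit} $z\in\Pi$, such that
\begin{enumerate}
\item each member of $\F\cap N$ contains $z_n$ for almost all $n$, and
\item $z_n(i)$ converges to $z(i)$ for each $i\in\kappa\cap N$.
\end{enumerate}
\end{defn}

Since $\F\cap N$ is countable, there is a sequence in $\Pi\cap N$ satisfying (1).
By sequential compactness and diagonalization, any such sequence has a
subsequence satisfying (2) for some $z$. So guides exist.

Each $F\in\F\cap N$ is closed and depends on finitely many coordinates in $N$,
so it contains the limit $z$. If $O\in N$ is an open cylinder, then either $O$ or
its complement includes such an $F$. Therefore, for these $O$,
\begin{equation}\label{test}
O\text{ is large}\iff z\in O\iff z_n\in O\text{ for infinitely many }n .
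\end{equation}

\begin{lem}\label{star}
Let $\HH$ be a promise consisting of $v$--boxes. Then
\[
\HH^*=\{W:W\text{ is a $v$--box and $\HH/W$ is a promise}\}
\]
is also a promise.
\end{lem}
\begin{proof}
Take a model $N$ containing $\HH$ and $v$, and a guide $\langle z_n\rangle$ for
$N$ with limit $z$. By \eqref{test} there is $H\in\HH$ with $z\subs H$. Then
$z_n\subs H$ for almost all $n$. Fix such an $n$. As $N$ contains a $v$--base for
$z_n$, there is a $v$--box $W\in N$ with $z_n\subs W\subs H$. Now $O(\HH/W)$
belongs to $N$ and contains $z$, so it is large. Thus $W\in\HH^*$ and
$z_n\in O(\HH^*)$. Since $\HH^*\in N$, \eqref{test} shows that $O(\HH^*)$ is
large.
\end{proof}

\begin{thm}\label{pic}
$P$ is totally proper and has the $\aleph_2$--p.i.c.
\end{thm}
\begin{proof}
Let $N,N'$ be models for $P$, let $h:N\to N'$ be an isomorphism fixing $N\cap N'$
pointwise, and let $p_0\in P\cap N$. We construct an $(N,P)$--generic sequence
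$\langle p_m\rangle$ such that all the conditions $p_m$ and $h(p_m)$ have a common
lower bound $q$.

This suffices. The case $N=N'$ gives total properness. In general, for each
$r\in P\cap N$ some $p_m$ either extends $r$ or is incompatible with $r$, and
$h(p_m)$ stands in the same relation to $h(r)$. So $q$ decides $r\in\dot G$ and
$h(r)\in\dot G$ in the same way, and $q$ witnesses the p.i.c.

Take a guide $\langle z_n\rangle$ for $N$ with limit $z$. Since $h$ fixes $\Pi$
and $\F$, after passing to a subsequence we may assume that
$\langle h(z_n)\rangle$ is a guide for $N'$, with some limit $z'$. Enumerate the
dense open sets in $N$ as $\langle D_m\rangle$ and the promises in $N$ as
$\langle\HH_j\rangle$. Write $a_m$ for $a_{p_m}$.

We choose recursively conditions $p_{m+1}\leq p_m$ in $D_m\cap N$, and decreasing
sequences of boxes $W_m\sups z$ and $W'_m\sups z'$. For some finite
$v_m\subs\kappa\cap N$, the set $W_m$ will be a $v_m$--box and $W'_m$ an
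$h(v_m)$--box. We require:
\begin{enumerate}
\item[(a)] if $j,k\leq m$, $\HH_j\in\Phi_{p_k}$ and $\K=\HH_j/(a_m\setminus a_k)$,
then $\K/W_m$ and $h(\K)/W'_m$ are promises;
\item[(b)] $a_{m+1}\setminus a_m\subs W_m$ and $h(a_{m+1}\setminus a_m)\subs W'_m$.
\end{enumerate}

Suppose $p_m$ is given. Clause (a) concerns finitely many $\K$, each of them a
promise in $N$. By Lemma~\ref{star} and \eqref{test}, $z\in O(\K^*)$ and
$z'\in O(h(\K)^*)$. This gives a suitable pair of boxes for each $\K$. Intersect
these with each other and with the earlier boxes, on each side separately, to
obtain $W_m$ and $W'_m$. Then choose $v=v_m$ large enough.

For (b), let $\B\in N$ be the family of those $v$--boxes $B$ for which no
$r\leq p_m$ in $D_m$ has $a_r\setminus a_m\subs B$. If $\B$ were a promise, we
could add it to $p_m$ and then extend into $D_m$, contradicting (P2). So $O(\B)$
is not large, and by \eqref{test} we can fix $n$ with
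\[
z_n\notin O(\B),\qquad z_n\subs W_m,\qquad h(z_n)\subs W'_m .
\]
The model $N$ contains a $v$--base for $z_n$, and $h$ carries it to an
$h(v)$--base for $h(z_n)$. Hence there is a $v$--box $B\in N$ with
$z_n\subs B\subs W_m$ and $h(B)\subs W'_m$. As $B\notin\B$, elementarity gives
$p_{m+1}\leq p_m$ in $D_m\cap N$ with $a_{m+1}\setminus a_m\subs B$. This secures
(b).

It remains to find $q$. Put $a=\bigcup_m a_m$ and $a'=\bigcup_m h(a_m)=h[a]$. Let
$\HH=\HH_j\in\Phi_{p_k}$, let $m=\max(j,k)$, and let $\K$ be as in (a). By (b) we
have $a\setminus a_m\subs W_m$, so $\HH/(a\setminus a_k)$ includes $\K/W_m$ and is
a promise.

The points of $a'$ do not affect this. Indeed, suppose $(i,x)\in a'$ and
$i\in N$. Since $x\in N'\cap\omega_1=N\cap\omega_1$, the pair $(i,x)$ lies in
$N\cap N'$. It is therefore fixed by $h$, and so belongs to $a$. But $\HH$
consists of $v$--boxes for some $v\subs N$, so each of its members includes
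$a'\setminus a$. Thus $\HH/((a\cup a')\setminus a_k)$ is a promise.

The same argument in $N'$, using $W'_m$, shows that
$h(\HH)/((a\cup a')\setminus h(a_k))$ is a promise. Every member of
$\Phi_{h(p_k)}$ is of the form $h(\HH)$ with $\HH\in\Phi_{p_k}$, so (P3) provides
$q$.
\end{proof}

\begin{conc}\label{conc}
There is a totally proper forcing $P$ with the $\aleph_2$--p.i.c.\ that has the
following property. Whenever $(Z,\U)$ is a relevant pair and $\W$ is an open
cover of $Z$, both in the ground model, the extension contains a set $D\subs Z$
and a countable $D_0\subs D$ such that
\begin{enumerate}
\item $D$ meets every heavy set of the ground model, and
\item every countable subset of $D\setminus D_0$ is included in a member of $\W$.
\end{enumerate}
\end{conc}
\begin{proof}
We may assume that $(Z,\U)=(Z_i,\U_i)$. For generic $G$, let
\[
D=\{x:(\exists p\in G)\ (i,x)\in a_p\}.
\]

For (1), let $B$ be heavy and $p\in P$. Given $\HH\in\Phi_p$, let $C_\HH$ be the
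closure of the set of those $x\in Z$ for which $\HH/\{(i,x)\}$ is not a promise.
If $z\subs W\in\HH^*$, then $\{x:(i,x)\in W\}$ is a neighborhood of $z(i)$ that
misses this set, so $z(i)\notin C_\HH$. Thus the large cylinder $O(\HH^*)$ is
disjoint from $\{z:z(i)\in C_\HH\}$, and so $C_\HH\notin\U$. Since $B$ is heavy,
some $x\in B$ lies in no $C_\HH$. By (P3), $p$ has an extension $q$ with
$a_q=a_p\cup\{(i,x)\}$. Now (1) follows by genericity.

For (2), the $\{i\}$--boxes whose $i$th sections belong to $\W$ form a promise
$\HH$, because $O(\HH)=\Pi$. By (P1) there is $p\in G$ with $\HH\in\Phi_p$. Let
$D_0=\{x:(i,x)\in a_p\}$. If $c\subs D\setminus D_0$ is countable, then
Claim~\ref{closedG} gives $q\leq p$ with $\{i\}\times c\subs a_q\setminus a_p$,
and (P2) applies.
\end{proof}

\section{The Iteration}

We use the following standard results. Parts (1) and (2) are in
\cite[VIII.2]{Sh}; see especially Lemmas 2.4 and 2.5 there. For properness and
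for part (3) see also \cite{Ab}, and for part (4) see \cite[\S11.8]{Bl}.

\begin{fact}\label{facts}
Assume CH, and let $P_\epsilon$, where $\epsilon\leq\omega_2$, be a countable
support iteration of proper forcings.
\begin{enumerate}
\item Every proper forcing of size $\aleph_1$ has the $\aleph_2$--p.i.c.
\item $P_\epsilon$ is proper. If each iterand is forced to have the
$\aleph_2$--p.i.c., then $P_\epsilon$ has the $\aleph_2$--c.c., and it forces CH
provided that $\epsilon<\omega_2$.
\item If $\epsilon$ has uncountable cofinality, then every countable subset of
$\omega_1$ in the extension by $P_\epsilon$ appears at an earlier stage.
\item Mathias forcing is proper and has size $2^{\aleph_0}$. It adds an infinite
$r\subs\omega$ that is almost included in, or almost disjoint from, each ground
model subset of $\omega$. It also adds a function $d\in{}^\omega\omega$ that
eventually dominates each ground model function.
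\end{enumerate}
\end{fact}

Start with a model $V$ of $\mathrm{CH}+2^{\aleph_1}=\aleph_3$. Let
$\langle P_\alpha,\dot Q_\alpha:\alpha<\omega_2\rangle$ be the countable support
iteration in which
\begin{itemize}
\item $\dot Q_\alpha$ is the forcing of Conclusion~\ref{conc}, as defined in
$V[G_\alpha]$, when $\alpha$ is a limit ordinal;
\item $\dot Q_\alpha$ is Mathias forcing for all other $\alpha$.
\end{itemize}

\begin{thm}\label{main}
In $V[G_{\omega_2}]$ we have $2^{\aleph_0}<2^{\aleph_1}$, and every locally
compact space of countable spread is hereditarily Lindel\"of. In particular,
there are no locally compact S--spaces, first countable or otherwise.
\end{thm}

By induction on $\alpha<\omega_2$, Fact~\ref{facts} shows that $V[G_\alpha]$
satisfies CH and that $\dot Q_\alpha$ has the $\aleph_2$--p.i.c. So
$P_{\omega_2}$ is proper and has the $\aleph_2$--c.c. It follows that cardinals
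are preserved, and that every subset of $\omega_1$ in $V[G_{\omega_2}]$ appears
at a stage below $\omega_2$. Hence
$2^{\aleph_0}\leq\aleph_2<\aleph_3\leq2^{\aleph_1}$ in the final model.

Now let $X\in V[G_{\omega_2}]$ be locally compact and not hereditarily
Lindel\"of. We must find an uncountable discrete subspace of $X$. We first move
the problem into the cube $[0,1]^{\omega_1}$. Closures will be taken in the cube,
and $0$ will also denote the zero function. A \emph{basic} open set is one given
by finitely many coordinates and rational intervals.

\begin{claim}\label{cube}
There are an open $X'\subs X$, a continuous $f:X'\to[0,1]^{\omega_1}$, and a
subset $Y=\{y_\xi:\xi<\omega_1\}$ of the cube such that $y_\xi\restr\xi=0$,
$y_\xi(\xi)=1$, and $\cl Y\subs f[X']\cup\{0\}$.
\end{claim}
\begin{proof}
Let $X'$ be an open subspace that is not Lindel\"of, and hence not
$\sigma$--compact. Recursively choose points $e_\xi\in X'$ and continuous
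functions $f_\xi:X'\to[0,1]$ of compact support, with $f_\xi(e_\xi)=1$ and
$e_\xi$ outside the supports of the earlier functions. Put
$f=\langle f_\xi:\xi<\omega_1\rangle$ and $y_\xi=f(e_\xi)$. The map $f$ extends
continuously to the one-point compactification of $X'$ by $f(\infty)=0$, so
$f[X']\cup\{0\}$ is compact.
\end{proof}

It is enough to find an uncountable discrete subset of $\cl Y\setminus\{0\}$,
since choosing one $f$--preimage of each of its points gives a discrete subspace
of $X$.

The sequence $\langle y_\xi\rangle$ is coded by a subset of $\omega_1$, so it lies
in $V[G_\beta]$ for some $\beta<\omega_2$. Put $\alpha=\beta+\omega_1$. Until
further notice we work in $V[G_\alpha]$.

\begin{defn}
A \emph{funnel} is a decreasing sequence $s=\langle s_m:m<\omega\rangle$ of
nonempty subsets of $Y$ such that
\begin{enumerate}
\item $\cl s_0$ is countable, and
\item there is a point $\pi(s)$ of the cube, necessarily unique, each of whose
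neighborhoods includes some $s_m$.
\end{enumerate}
Let $Z$ be the set of funnels. Give it the topology with base
\[
[A]=\{s\in Z:(\exists m)\ s_m\subs A\}\qquad(A\subs Y).
\]
\end{defn}

The sets $[s_m]$ form a neighborhood base at $s$, so $Z$ is first countable. By
CH, $|Z|\leq\aleph_1$. The map $\pi$ sends $[A]$ into $\cl A$, so it is
continuous, by regularity of the cube.

\begin{claim}\label{seqcpt}
$Z$ is sequentially compact.
\end{claim}
\begin{proof}
Let $\langle s^n:n<\omega\rangle$ be a sequence of funnels. Over $V[G_\beta]$ it
is coded by a countable subset of $\omega_1$. So it lies in $V[G_\gamma]$ for some
successor ordinal $\gamma$ with $\beta<\gamma<\alpha$. The sequence
$\langle\pi(s^n)\rangle$ lies there as well, because
$\pi(s)(\eta)=\inf_m\sup\{y(\eta):y\in s_m\}$. Let $r$ and $d$ be added by the
Mathias forcing at stage $\gamma$, as in Fact~\ref{facts}(4).

For each coordinate $\eta$ and rational $u$, the set $r$ is almost included in or
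almost disjoint from $\{n:\pi(s^n)(\eta)<u\}$. Hence
$\langle\pi(s^n):n\in r\rangle$ converges to some point $x$ of the cube.

Let $O$ be a basic neighborhood of $x$. Let $g(n)$ be the least $m$ with
$s^n_m\subs O$, or $0$ if there is none. Such an $m$ exists for almost all
$n\in r$. Since $g\in V[G_\gamma]$, it is eventually dominated by $d$. Writing
$A_n=s^n_{d(n)}$, we conclude that
\begin{equation}\label{shrink}
\text{every neighborhood of $x$ includes $A_n$ for almost all $n\in r$.}
\end{equation}

Put $s_m=\bigcup\{A_n:n\in r,\ n\geq m\}$. By \eqref{shrink}, $\cl s_0$ is included
in the countable set $\{x\}\cup\bigcup_{n\in r}\cl A_n$, and $s$ is a funnel with
$\pi(s)=x$. Finally, $s^n\in[s_m]$ whenever $n\in r$ and $n\geq m$. So
$\langle s^n:n\in r\rangle$ converges to $s$.
\end{proof}

For $\xi<\omega_1$, put
\[
B_\xi=\{s\in Z:\pi(s)\neq0\text{ and }\pi(s)\restr\xi=0\}.
\]
These sets decrease with $\xi$, and $B_\xi$ contains the constant funnel with
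value $\{y_\xi\}$.

\begin{claim}\label{filter}
There is a maximal filter $\U$ of closed subsets of $Z$ for which every $B_\xi$ is
heavy.
\end{claim}
\begin{proof}
Let $L$ be the closed set $\pi^{-1}\{0\}$.

\smallskip\noindent
\emph{Case 1: some closed set $E$ meets every $B_\xi$ but misses $L$.}
The sets $E\cap B_\xi=\{s\in E:\pi(s)\restr\xi=0\}$ are closed, nonempty and
decreasing. Extend them to a maximal filter $\U$. Given closed sets $C_n\notin\U$
for $n<\omega$, choose $F_n\in\U$ disjoint from $C_n$. By Claim~\ref{seqcpt},
$E\cap B_\xi\cap\bigcap_nF_n$ is nonempty. So the $C_n$ do not cover $B_\xi$.

\smallskip\noindent
\emph{Case 2: each closed set that meets every $B_\xi$ also meets $L$.}
In particular $L\neq\emptyset$. Let $\U$ consist of the closed sets that meet
$L$. If $s,t\in L$, then $\langle s_m\cup t_m:m<\omega\rangle$ is a point of $L$,
and each of its neighborhoods contains both $s$ and $t$. It therefore belongs to
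every closed set containing $s$ or $t$. This shows that $\U$ is a filter, and
$\U$ is maximal because $L\in\U$. A closed set outside $\U$ misses $B_\eta$ for
all large $\eta$. So countably many such sets all miss a single
$B_\eta\subs B_\xi$, and they do not cover $B_\xi$.
\end{proof}

Thus $(Z,\U)$ is a relevant pair in $V[G_\alpha]$. Apply Conclusion~\ref{conc} to
the open cover $\{[s_0]:s\in Z\}$, obtaining $D$ and $D_0$ in $V[G_{\alpha+1}]$.

In that model we recursively choose $t^\nu\in D\setminus D_0$ and
$\eta_\nu<\omega_1$, for $\nu<\omega_1$, so that the point $x_\nu=\pi(t^\nu)$
satisfies $x_\nu(\eta_\nu)>0$. At stage $\nu$, the countably many earlier $t^\mu$
lie in a single set $[s_0]$. So the earlier $x_\mu$ lie in the countable set
$C=\cl s_0$, as computed in $V[G_\alpha]$. Choose $\xi$ above all the earlier
$\eta_\mu$, and so large that no nonzero point of $C\cup\pi[D_0]$ vanishes on
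$\xi$. Since $B_\xi$ is heavy, we can pick $t^\nu\in D\cap B_\xi$. Then
$t^\nu\notin D_0$ and $x_\nu\notin C$. As $x_\nu\neq0$, we can also pick
$\eta_\nu$.

Because $x_\nu\notin C$, some basic neighborhood of $x_\nu$ contains no earlier
point. Its neighborhood $\{x:x(\eta_\nu)>0\}$ contains no later point. So
$\{x_\nu:\nu<\omega_1\}$ is an uncountable discrete subset of
$\cl Y\setminus\{0\}$. Discreteness and membership in $\cl Y$ are expressed in
terms of basic open sets, so this remains true in $V[G_{\omega_2}]$. The proof of
Theorem~\ref{main} is complete.\qed

\bigskip

The two cases of Claim~\ref{filter} correspond to the two forcings of \cite{ENS}:
the first to the forcing for countably compact spaces, and the second to the
forcing for P--ideals. Here they differ only in the choice of a filter. First
countability is still what makes the forcing proper, but it is supplied by the
space of funnels and is not required of $X$.

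Local compactness, on the other hand, is needed to pull the limit points $x_\nu$
back into $X$. Our argument therefore does not answer the following question.

\begin{problem}
Is $2^{\aleph_0}<2^{\aleph_1}$ consistent with the nonexistence of regular
S--spaces?
\end{problem}

\end{document}
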